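\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{quest}{Question}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\cN}{{\cal N}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\par\vspace{3mm}}

\begin{document}

\title{Limits of Ramakrishna lifts:\\ a short proof of a theorem of Khare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We give a short proof of Khare's description of the
$p$-adic limits of Ramakrishna lifts. A computation with the $p$-th power of
one element replaces the linear disjointness and density arguments.

\section{Introduction}

Fix a continuous, absolutely irreducible representation
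$$\rhobar:G\to GL_2(k)$$
of $G={\rm Gal}(\overline{\bf Q}/{\bf Q})$, where $k$ is a finite field of
characteristic $p\geq 7$. Let $W$ be the ring of Witt vectors of $k$, $\eps$
the $p$-adic cyclotomic character, and $G_v$ a decomposition group at the place
$v$. Put $M={\rm Ad}^0(\rhobar)$, and let $M^*=M(1)$ be its Cartier dual. If
$\rho$ is a lift of $\rhobar$ to $W$, we write $\rho_n$ for $\rho$ mod $p^n$.
Lifts to $W$ may be ramified at infinitely many primes.

\begin{definition}
A lift $\rho$ is the limit of a sequence of lifts $\rho^{(i)}$ if
${\rm tr}\,\rho^{(i)}\to{\rm tr}\,\rho$ uniformly on $G$.
\end{definition}

A deformation of $\rhobar$ is determined by its trace ([Ca], Theorem 1). So the
definition says that, for each $n$, the deformations $\rho^{(i)}_n$ and
$\rho_n$ agree for all large $i$.

Our setting is that of [Kh]:

\begin{itemize}
\item $M$ is absolutely irreducible, and $p$ divides the order of the
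projective image of $\rhobar$.
\item $k$ is the minimal field of definition, in the sense that it is generated
by the traces of $G$ on $M$ (see the remark after Theorem \ref{main}).
\item No twist of $\rhobar$ has smaller prime-to-$p$ conductor.
\item For even $\rhobar$, no twist of $\rhobar|_{G_p}$ is
$\overline\eps\oplus1$ or a non-split extension of $1$ by
$\overline\eps^{\,-1}$. For odd $\rhobar$, no twist of $\rhobar|_{G_p}$ is an
unramified extension of $1$ by $1$.
\end{itemize}

Let $S$ consist of $p$, $\infty$ and the primes ramified in $\rhobar$. All
deformations have a fixed determinant $\delta$, unramified outside $S$. The
last two hypotheses are there so that Ramakrishna's condition of being {\it
minimally ramified} (or {\it minimal}) at $v\in S$ is defined; see [R1], or
Sections 1 and 2 of [KR]. We use only the two properties for which these
conditions were designed. Each is a deformation condition given by a smooth
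quotient of the local versal ring, and their tangent spaces
$\cN_v\subset H^1(G_v,M)$ satisfy
\begin{equation}\label{balance}
\sum_{v\in S}\bigl(\dim\cN_v-\dim H^0(G_v,M)\bigr)=0 .
\end{equation}

\begin{definition}
An R-prime is a prime $q\notin S$ such that $q\not\equiv\pm1$ mod $p$ and
the eigenvalues of $\rhobar({\rm Frob}_q)$ have ratio $q^{\pm1}$. A deformation
is special at $q$ if its restriction to $G_q$ is conjugate to a twist of
$\left(\begin{smallmatrix}\eps&*\\0&1\end{smallmatrix}\right)$. For a finite
set $Q$ of R-primes, a deformation is of type $Q$ if it is minimal at $S$,
special at $Q$, and unramified elsewhere.
\end{definition}

Let $R_Q$ be the universal ring for deformations of type $Q$. In [Kh] it is
called $R_{S\cup Q}^{Q-new}$.

\begin{definition}
If $R_Q\simeq W$, we call $Q$ auxiliary, and we call the universal deformation
$\rho^Q:G\to GL_2(W)$ an R-lift.
\end{definition}

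We prove the following, which is Theorem 1 of [Kh].

\begin{theorem}\label{main}
A deformation $\rho:G\to GL_2(W)$ of $\rhobar$ is a limit of distinct R-lifts
exactly when it is minimal at $S$ and every other prime at which it ramifies is
an R-prime. In that case, for each $n\geq1$ some R-lift agrees with $\rho$
modulo $p^n$ but not modulo $p^{n+1}$.
\end{theorem}

\noindent{\bf Remark:} The wording of [Kh] makes $k$ the minimal field of
definition of $\rhobar$, rather than of $M$. There is no difference if
$k={\bf F}_p$, or more generally if the image of $\rhobar$ contains $SL_2(k)$.
In general it is the field of $M$ that the argument of [Kh] needs (compare the
remark after Fact 3.6 of [KLR2]). With the literal wording the theorem is
false, as we show in Section 3.

\vspace{3mm}

To prove the theorem one has to kill a Selmer group using only primes at which
$\rho_n$ is special. In [Kh] such primes come from Lemma 8 of [KR], which builds
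on [R], [R1] and [T]. That lemma asserts the mutual linear disjointness of the
fields cut out by $\rho_n$, by $\mu_{p^n}$, by classes in $H^1(G,M)$ and by
classes in $H^1(G,M^*)$. Its proof determines their Galois groups as modules,
and then separates them by their composition factors and by whether the
extensions split. The R-lifts are shown to be distinct by a density zero
statement, obtained by the method of [KhRa]. Among later accounts, [KLR1] (Fact
5) quotes the same lemma, while [KR2] uses a large image theorem and computes
the cohomology of the image.

Here we choose a Frobenius element modulo $p$ and then correct it. The point is
that every cocycle vanishes on the $p$-th power of a residually unipotent
element, while the conjugates of this one power fill out the whole congruence
subgroup of $SL_2(W)$. So we can move the value of $\rho$ freely within its
residue class, keeping its determinant, without moving $\eps$ or the cocycles.
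No disjointness statement, comparison of $M$ with $M^*$, or density estimate is
needed, and the existence of auxiliary sets is not assumed. Besides the facts
above, we quote only two classical facts about $SL_2(k)$, Chebotarev's theorem,
and local and global duality.

What is new is Lemma \ref{power} and its use. The matrix congruence in its
proof is Serre's ([S], IV-23, Lemma 3), and it also lies behind the
non-splitting used in [KR]. Primes which are special at one level and not at
the next already occur in Lemma 8 of [KR]. The choice of Frobenius modulo $p$
and the Selmer group argument are Ramakrishna's [R1], in the form given to them
by Taylor [T].

Section 2 contains the whole proof of Theorem \ref{main}. Section 3 explains
the role of the field of definition, and Section 4 records a question it
leaves open.

\section{Converging sequences of R-lifts}

Let $D$ be the closed commutator subgroup of $G$, and put
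$D_1=D\cap\ker\rhobar$. Both $\eps$ and $\delta$ are trivial on $D$; in
particular $M^*=M$ as $D$-modules. By Dickson's theorem ([DDT], Theorem 2.47)
the projective image of $\rhobar$, being irreducible and of order divisible by
$p$, is conjugate to $PSL_2(k_0)$ or $PGL_2(k_0)$ for a finite field $k_0$.
This field is generated by the traces on $M$, so $k_0=k$. We have
\begin{equation}\label{finite}
\rhobar(D)=SL_2(k),\qquad H^0(SL_2(k),M)=H^1(SL_2(k),M)=0 .
\end{equation}
The vanishing of $H^1$ holds for every finite field of odd characteristic other
than ${\bf F}_5$ ([DDT], Lemma 2.48). In the next two lemmas $\rho$ is any lift
of $\rhobar$ to $W$, and $\Gamma$ is the kernel of $SL_2(W)\to SL_2(k)$.

\begin{lemma}\label{power}
Let $f:G\to M$ and $\phi:G\to M^*$ be continuous cocycles, and let $H$ be the
set of elements of $D_1$ at which both vanish. Then $\rho(H)=\Gamma$.
\end{lemma}

\pf On $D_1$ the cocycles are $G$-equivariant homomorphisms. So $H$ is a closed
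normal subgroup of $G$, and clearly $\rho(H)\subset\Gamma$. Put
$e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and choose
$u\in D$ with $\rhobar(u)=1+e$. As $(u-1)^3$ kills $M$,
$$f(u^p)=(1+u+\cdots+u^{p-1})f(u)=(u-1)^{p-1}f(u)=0 .$$
The same holds for $\phi$, so $u^p\in H$.

Write $\rho(u)=1+Y$. Then $Y^2\equiv0$ mod $p$ and $Y^4\equiv0$ mod $p^2$, so
the binomial theorem gives $\rho(u^p)\equiv1+pe$ mod $p^2$. Hence
$\rho(u^{p^m})\equiv1+p^me$ mod $p^{m+1}$ for all $m\geq1$. Thus the additive
group
$$L_m=\{X \bmod p\ :\ 1+p^mX\in\rho(H)\}\subset M$$
contains $e$, and it is stable under $SL_2(k)$. Conjugating by diagonal
matrices we get $a^2e\in L_m$ for all $a\in k$. Every element of $k$ is a
difference of two squares, so $ke\subset L_m$, and $L_m=M$ by irreducibility.
As $\rho(H)$ is closed, successive approximation gives $\rho(H)=\Gamma$. \epf

\begin{lemma}\label{primes}
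Let $n\geq1$, $f\in H^1(G,M)$ and $\phi\in H^1(G,M^*)$. There are infinitely
many R-primes $q$ such that
\begin{itemize}
\item $\rho_n$ is special at $q$ and $\rho_{n+1}$ is not;
\item $f|_{G_q}\neq0$ if $f\neq0$, and $\phi|_{G_q}\neq0$ if $\phi\neq0$.
\end{itemize}
\end{lemma}

\pf Choose $g\in G$ with $\eps(g)=2$, and put
$$x=2+p^n,\qquad A=\delta(g)\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}.$$
On the coset $Dg^2$ we have $\eps=4$ and $\det\rho=\det A$. By (\ref{finite})
this coset contains an $s$ with $\rho(s)\equiv A$ mod $p$. The eigenvalues of
$s$ are $4,1,4^{-1}$ on $M$ and $16,4,1$ on $M^*$, so $s-1$ is surjective on
neither module.

Represent the two classes by cocycles, and suppose that the class of $f$ is
non-zero. Inflation-restriction for the normal subgroup $D/D_1\simeq SL_2(k)$
of $G/D_1$, together with (\ref{finite}), gives $H^1(G/D_1,M)=0$. So $f(D_1)$
is non-zero, and being $G$-stable it spans $M$ over $k$. The homomorphism
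$D_1\to M/(s-1)M$ induced by $f$ is therefore non-zero. It follows that the
$d\in D_1$ for which $f(ds)=f(d)+f(s)$ lies in $(s-1)M$ have Haar measure at
most $1/p$ in $D_1$. The same argument applies to $\phi$. Since $2/p<1$, we may
replace $s$ by some $ds$ and assume that
\begin{equation}\label{nonzero}
f(s)\notin(s-1)M,\qquad \phi(s)\notin(s-1)M^*,
\end{equation}
where a condition is omitted if the corresponding class is zero.

Now $A\rho(s)^{-1}\in\Gamma$. By Lemma \ref{power} it equals $\rho(h)$ for some
$h\in H$, and $\sigma=hs$ satisfies
$$\rho(\sigma)=A,\qquad\eps(\sigma)=4,\qquad f(\sigma)=f(s),\qquad
\phi(\sigma)=\phi(s).$$
The maps $\rho_{n+1}$, $\eps$ mod $p^{n+1}$, $f$ and $\phi$ factor through a
finite quotient of $G$. By Chebotarev's theorem, infinitely many $q\notin S$
are unramified in this quotient and have the image of $\sigma$ as a Frobenius
element. For these, $q\equiv4$ mod $p^{n+1}$, and the eigenvalues of
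$\rho_{n+1}({\rm Frob}_q)$ have ratio $x^2$. This ratio is congruent to $4$
modulo $p^n$ but not modulo $p^{n+1}$, and $4\not\equiv4^{-1}$ mod $p$ because
$p\geq7$. So $q$ is an R-prime with the first property. The second is
(\ref{nonzero}), since evaluation at Frobenius identifies the unramified
classes in $H^1(G_q,M)$ with $M/(s-1)M$, and likewise for $M^*$. \epf

We also need three standard facts about an R-prime $q$. Any lift of
$\rhobar|_{G_q}$ is tame. It is thus given by the images of a Frobenius $F$ and
a generator $\tau$ of tame inertia, subject to $F\tau F^{-1}=\tau^q$. By
Hensel's lemma we may take the image of $F$ to be ${\rm diag}(\alpha,\beta)$,
with $\alpha/\beta$ reducing to $q$ in $k$.

\begin{itemize}
\item[(a)] {\it A ramified lift $\rho$ to $W$ is special.} Indeed
$\log\rho(\tau)\neq0$ is an eigenvector, with eigenvalue $q$, for conjugation
by $\rho(F)$. Neither $1$ nor $\beta/\alpha$ is $q$ mod $p$. So
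$\alpha/\beta=q$ and $\log\rho(\tau)\in We$.

\item[(b)] {\it The special condition is smooth, and its tangent space $\cN_q$
is a line spanned by a ramified class.} Indeed the special lifts are the
conjugates of $F\mapsto{\rm diag}(q\beta,\beta)$, $\tau\mapsto1+be$. Here
$\beta$ is fixed by its reduction and by $q\beta^2=\delta(F)$, and $b$ is any
element of the maximal ideal.

\item[(c)] {\it A non-zero unramified class in $H^1(G_q,M^*)$ pairs
non-trivially with the line $\cN_q$.} Indeed $H^0(G_q,M)$ and $H^0(G_q,M^*)$
are lines, so $\dim H^1(G_q,M)=2$ by local duality and the Euler characteristic
formula. Thus $H^1(G_q,M)$ is the sum of $\cN_q$ and the unramified line. The
local pairing is perfect, and unramified classes pair to zero.
\end{itemize}

Let $Q$ be a finite set of R-primes, $\Sigma=S\cup Q$, and $G_\Sigma$ the
largest quotient of $G$ unramified outside $\Sigma$. Let
$\Sel_Q\subset H^1(G_\Sigma,M)$ and $\Sel_Q^*\subset H^1(G_\Sigma,M^*)$ consist
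of the classes which lie, for all $v\in\Sigma$, in $\cN_v$ and in its
annihilator $\cN_v^\perp$ respectively. These spaces are finite dimensional,
and $\Sel_Q$ is the mod $p$ tangent space of $R_Q$. As $M$ and $M^*$ have no
$G$-invariants, Wiles' formula ([Wi], Proposition 1.6) reads
\begin{equation}\label{wiles}
\dim\Sel_Q-\dim\Sel_Q^*=\sum_{v\in\Sigma}
\bigl(\dim\cN_v-\dim H^0(G_v,M)\bigr)=0,
\end{equation}
by (\ref{balance}) and (b). Poitou--Tate duality ([NSW], Chapter VIII) gives
the exact sequence
\begin{multline}\label{PT}
H^1(G_\Sigma,M)\to\bigoplus_{v\in\Sigma}H^1(G_v,M)/\cN_v\to(\Sel_Q^*)^\vee\\
\to H^2(G_\Sigma,M)\to\bigoplus_{v\in\Sigma}H^2(G_v,M).
\end{multline}

\noindent{\bf Proof of Theorem \ref{main}:} If $\rho$ is a limit of R-lifts,
each $\rho_n$ is the reduction of an R-lift. So each $\rho_n$, and hence
$\rho$, is minimal at $S$ and ramifies elsewhere only at R-primes.

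Conversely, suppose that $\rho$ has these properties, and fix $n\geq1$. Consider
the finite sets $Q$ of R-primes such that
\begin{center}
$(*)$\qquad $\rho_n$ is of type $Q$, and $\rho_{n+1}$ is not special at some
prime of $Q$.
\end{center}
Such sets exist: take the finitely many primes outside $S$ that ramify in
$\rho_n$, at which $\rho$ is special by (a), and add one prime from Lemma
\ref{primes}. Choose $Q$ satisfying $(*)$ with $\dim\Sel_Q$ least.

We claim that $\Sel_Q=0$. Otherwise, by (\ref{wiles}), there are non-zero
classes $f\in\Sel_Q$ and $\phi\in\Sel_Q^*$. Take $q\notin Q$ as in Lemma
\ref{primes}; then $Q'=Q\cup\{q\}$ satisfies $(*)$. For $f'\in\Sel_{Q'}$ the
local pairings $\langle f',\phi\rangle_v$ sum to zero, by global reciprocity.
They vanish for $v\in S\cup Q$ by the definition of $\Sel_Q^*$, and for
$v\notin S\cup Q'$ because both classes are unramified there. So
$\langle f',\phi\rangle_q=0$, and (c) gives $f'|_{G_q}=0$. Hence $\Sel_{Q'}$ is
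contained in $\Sel_Q$ and does not contain $f$. This contradicts the choice of
$Q$.

Thus $R_Q$ is a quotient of $W$, and $\Sel_Q^*=0$ by (\ref{wiles}). So the
first map of (\ref{PT}) is surjective and the last is injective. Take a
deformation of type $Q$ to $W/p^m$. By smoothness it has, at each
$v\in\Sigma$, a local lift to $W/p^{m+1}$ satisfying the local condition. By
the injectivity it then has a global lift unramified outside $\Sigma$. This
differs from the local lifts by classes in $H^1(G_v,M)$. By the surjectivity we
can alter it by a global class so that all the differences lie in $\cN_v$, and
it is then of type $Q$. Therefore $R_Q$ maps onto every $W/p^m$, and
$R_Q\simeq W$.

It follows that there is just one deformation of type $Q$ to $W/p^n$. By $(*)$,
the R-lift $\rho^Q$ agrees with $\rho$ modulo $p^n$ but not modulo $p^{n+1}$.
The R-lifts obtained for $n=1,2,\dots$ are therefore distinct, and they
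converge to $\rho$. \epf

\section{Fields of definition}

Nothing in this section is needed for Theorem \ref{main}. We now allow the
field $k_0$ generated by the traces on $M$ to be smaller than $k$, and put
$W_0=W(k_0)$.

\begin{prop}\label{descent}
Theorem \ref{main} remains true for every $\rho$ which, in some basis, takes
values in $W^\times\cdot GL_2(W_0)$.
\end{prop}

\pf In this basis $\rho(D)\subset SL_2(W_0)$, and (\ref{finite}) holds with
$SL_2(k_0)$ in place of $SL_2(k)$. The proof of Lemma \ref{power}, with $L_m$
now inside the trace zero matrices over $k_0$, gives
$\rho(H)=\Gamma\cap SL_2(W_0)$. This is enough for Lemma \ref{primes}, since
$\delta(g)^{-1}A$ and $\delta(g)^{-1}\rho(g^2)$ both lie in $SL_2(W_0)$. The
hypothesis on $k$ was used nowhere else. \epf

Some restriction on $\rho$ is necessary.

\begin{prop}\label{example}
Theorem \ref{main} becomes false if $k$ is only assumed to be generated by the
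traces of $\rhobar$.
\end{prop}

We use the following result of Khare, Larsen and Ramakrishna. It is the
inductive step in the proof of Theorem 3.10 of [KLR2], and is provided there by
Fact 3.5, Lemma 3.7 and Proposition 3.9. All determinants in it are cyclotomic.

\begin{quote}
Let $\rbar:G\to GL_2({\bf F}_p)$ be surjective and unramified outside $S$, and
let $k$ be any finite extension of ${\bf F}_p$. There is a finite set $T$ of
R-primes with the following property. Let $r_m$ be a deformation of $\rbar$ to
$W/p^m$, unramified outside a finite set $\Sigma\supset S\cup T$, and choose
lifts of $r_m|_{G_v}$ to $W$ for $v\in\Sigma$. Then $r_m$ has a lift to
$W/p^{m+1}$ which agrees with the chosen lifts at $\Sigma$, and which ramifies
outside $\Sigma$ only at R-primes where it is special.
\end{quote}

\noindent{\bf Proof of Proposition \ref{example}:} The elliptic curve
$y^2+xy+y=x^3-x-2$ has discriminant $-2\cdot5^4$ and $j$-invariant $-25/2$, so
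it has no complex multiplication. By [S1] its mod $p$ representation $\rbar$ is
surjective for all large $p$. Take such a $p\equiv3$ mod $4$, and let
$k={\bf F}_{p^2}$. Let $\eta:G\to W^\times$ have order $4$ and conductor $5$,
and put $\rhobar=\rbar\otimes\overline\eta$ and $\delta=\eta^2\eps$.

The traces of $\rhobar$ generate $k$, because ${\rm tr}\,\rbar$ does not vanish
identically on any coset of $D$. In $\rbar$, inertia at $2$ acts through a
non-trivial unipotent group. Inertia at $5$ acts through two characters of
order $3$, and these do not extend to $G$. So every twist of $\rbar$ has
conductor divisible by $50$. As $\rhobar$ is tame at $2$ and $5$, its conductor
is $50$. No twist of $\rhobar|_{G_p}$ is unramified, since its determinant on
inertia is an odd power of $\overline\eps$. Thus all the other hypotheses of
the introduction hold.

Twisting by $\eta^{-1}$ identifies the deformations of $\rhobar$ of type $Q$
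with those of $\rbar\otimes k$, and the conditions on the latter are defined
over ${\bf Z}_p$. If $Q$ is auxiliary, uniqueness shows that
$\rho^Q\otimes\eta^{-1}$ is isomorphic to its conjugate under the Frobenius
automorphism of $W$. Hence $\rho\otimes\eta^{-1}$ has traces in ${\bf Z}_p$
whenever $\rho$ is an R-lift, or a limit of R-lifts.

Now choose local lifts of $\rbar$ to $W$: minimal ones at $S$, special ones at
$T$, and at one further prime an unramified one whose Frobenius trace is not in
${\bf Z}_p$. Apply the quoted result for $m=1,2,\dots$, each time adding the
newly ramified primes to $\Sigma$ and choosing special lifts at them by (b). Let
$r$ be the limit. Then $r\otimes\eta$ is minimal at $S$ and ramifies elsewhere
only at R-primes. It is not a limit of R-lifts, as $r$ has a trace outside
${\bf Z}_p$. \epf

\section{A question}

The descent argument in the last proof relied on the local conditions being
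defined over $W_0$ up to twist. For a general $\rhobar$, the condition at $p$
may involve choosing a character of $\rhobar|_{G_p}$, and this choice need not
descend.

\begin{quest}
What are the limits of R-lifts when $k_0\neq k$ and the condition at $p$ does
not descend to $W_0$?
\end{quest}

\section{References}

Results in papers with an arXiv identifier are numbered as in the arXiv version.

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3mm}

[Ca] Carayol, H., {\it Formes modulaires et repr\'esentations galoisiennes \`a
valeurs dans un anneau local complet}, Contemp. Math. 165, AMS (1994),
213--237.

[DDT] Darmon, H., Diamond, F., Taylor, R., {\it Fermat's last theorem}, in
Current Developments in Mathematics 1995, International Press, 1--154.

[Kh] Khare, C., {\it Limits of residually irreducible $p$-adic Galois
representations}, Proc. Amer. Math. Soc. 131 (2003); arXiv:math/0210403.

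[KhRa] Khare, C., Rajan, C.~S., {\it The density of ramified primes in
semisimple $p$-adic Galois representations}, Internat. Math. Res. Notices
no.~12 (2001), 601--607.

[KLR1] Khare, C., Larsen, M., Ramakrishna, R., {\it Constructing semisimple
$p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127
(2005); arXiv:math/0309283.

[KLR2] Khare, C., Larsen, M., Ramakrishna, R., {\it Transcendental $\ell$-adic
Galois representations}, Math. Res. Lett. 12 (2005); arXiv:math/0404254.

[KR] Khare, C., Ramakrishna, R., {\it Finiteness of Selmer groups and
deformation rings}, Invent. Math. 154 (2003); arXiv:math/0211006.

[KR2] Khare, C., Ramakrishna, R., {\it Lifting torsion Galois representations},
Forum Math. Sigma 3 (2015); arXiv:1409.1834.

[NSW] Neukirch, J., Schmidt, A., Wingberg, K., {\it Cohomology of number
fields}, Springer, 2000.

[R] Ramakrishna, R., {\it Infinitely ramified Galois representations}, Ann. of
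Math. 151 (2000), 793--815.

[R1] Ramakrishna, R., {\it Deforming Galois representations and the conjectures
of Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002), 115--154.

[S] Serre, J-P., {\it Abelian $\ell$-adic representations and elliptic curves},
Benjamin, 1968.

[S1] Serre, J-P., {\it Propri\'et\'es galoisiennes des points d'ordre fini des
courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

[T] Taylor, R., {\it On icosahedral Artin representations, II}, Amer. J. Math.
125 (2003), 549--566.

[Wi] Wiles, A., {\it Modular elliptic curves and Fermat's last theorem}, Ann.
of Math. 141 (1995), 443--551.

\endgroup

\end{document}
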